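\documentclass[12pt,a4paper]{amsart}
\usepackage{times,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of unavoidability]{A short proof that certain
configurations of balls are unavoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} \noindent Carroll and Ortega-Cerd\`a determined when
Brownian motion is certain to hit a collection of small, separated balls.
We derive their criterion from the mean value property and the convergence
of one scale-invariant integral, with no decomposition into annuli and no
use of capacity.
\end{abstract}

\maketitle

\section{Introduction}
\noindent Throughout, $d\geq 3$, and $B(c,r)$, $\overline{B}(c,r)$ and
$S(c,r)$ are the open ball, the closed ball and the sphere in $\R^d$ with
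centre $c$ and radius $r$. Let $\overline{B}(c_n,r_n)$, $n\geq1$, be
non-overlapping balls whose complement
\[
\Omega = \R^d \setminus \bigcup_{n=1}^\infty \overline{B}(c_n,r_n)
\]
is a region containing the origin, and let $p$ be the probability that
Brownian motion started at $0$ remains in $\Omega$ for all time. The balls
are called \emph{avoidable} when $p>0$. The problem is to read this
property off from the centres and the radii.

A problem of this kind was raised in the unit disk by Akeroyd \cite{AKER}
and was treated there by Ortega-Cerd\`a and Seip \cite{OCS}. The results in
$\R^d$ that we are about to state are due to Carroll and Ortega-Cerd\`a
\cite{COC}, and our purpose is to give them short proofs. The probability
that Brownian motion started at $x$ ever meets the $n$th ball is
\[
h_n(x)=\min\Big\{1,\Big(\frac{r_n}{\vert x-c_n\vert}\Big)^{d-2}\Big\},
\]
so the series in the following proposition is the expected number of balls
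met by a path from the origin.

\begin{proposition}\label{p1}
The balls are avoidable whenever
\begin{equation}\label{sum}
\sum_{n=1}^\infty \left( \frac{r_n}{\vert c_n\vert} \right)^{d-2} <\infty.
\end{equation}
\end{proposition}

The main theorem is a converse. It applies to balls that are
\emph{separated}, meaning that for some $\epsilon>0$,
\begin{equation}\label{separation}\tag{S}
\vert c_n-c_m\vert \geq 2\epsilon \quad\text{whenever } n\neq m.
\end{equation}
Separated centres cannot accumulate and none of them is $0$. We therefore
always take $\epsilon$ small enough that $\epsilon\leq\vert c_n\vert$ for
every $n$.

\begin{thm}\label{t1}
Let the balls satisfy \eqref{separation} and, for some constant $M$,
\begin{equation}\label{size}
r_n^{d-2}\vert c_n\vert^{2} \leq M \quad\text{for all } n.
\end{equation}
If they are avoidable, then \eqref{sum} holds. More precisely, with a
constant $A$ that depends only on $d$,
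\begin{equation}\label{quant}
\sum_{n=1}^\infty \left( \frac{r_n}{\vert c_n\vert} \right)^{d-2}
\leq \frac{1+AM\epsilon^{-d}}{p}.
\end{equation}
\end{thm}

The proof in \cite{COC} sorts the balls into dyadic annuli, passes to a
sparse family of annuli, estimates the chance of crossing each one, and
multiplies the estimates. Gardiner and Ghergu \cite[Theorem~6]{GG} obtained
the convergence of the series under a weaker hypothesis, by combining
Wiener's criterion with the quasiadditivity theorem of Aikawa and Borichev
\cite{AB}. Mimica and Vondra\v{c}ek \cite{MV} extended both approaches to
classes of L\'evy processes. Hansen generalized and simplified these
arguments by means of a zero-one law, first working with concentric shells
\cite{H1} and then with Wiener's test \cite{H2}. Each of these proofs has
two stages, an estimate at a single scale and an argument that combines the
scales.

We treat all scales at once. As in \cite{COC}, we work with a finite sum
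$u=\sum h_n$. As in \cite{AB,MV,H1,H2}, we spread the charge of each ball
over an auxiliary ball, the auxiliary balls being disjoint. Under
\eqref{size} the resulting density is $O(\vert y\vert^{-2})$. The potential
of $\vert y\vert^{-2}$ diverges logarithmically, so this bounds $u$ only
when the balls lie in a limited range of scales. The new step is to bound
$u(x)-u(0)$ instead. Subtracting the value of the kernel at the origin, a
classical device in the representation of subharmonic functions
\cite[Chapter~4]{HK}, makes the integral converge, and scaling makes it
independent of $x$. Thus $u(0)$ is within a fixed constant of $\sup u$, and
when $u(0)$ is large this forces almost certain capture. The same proof
gives the theorem of Gardiner and Ghergu. We do not address the more general
processes of \cite{MV,H1,H2}.

For evenly spread balls the restriction \eqref{size} can be dropped.
Following \cite{COC}, we call the balls \emph{regularly located} if they are
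separated, if for some $R>0$ every ball of radius $R$ contains a centre, and
if $r_n=\phi(\vert c_n\vert)$ for a positive decreasing function $\phi$.

\begin{thm}\label{t2}
For regularly located balls, avoidability is equivalent to
\begin{equation}\label{int}
\int^\infty r \phi(r)^{d-2}\,dr < \infty.
\end{equation}
\end{thm}

In \cite{COC,MV,H1,H2} the case in which $r^2\phi(r)^{d-2}$ is unbounded
requires a second potential-theoretic estimate. Here it is reduced to
Theorem~\ref{t1} by shrinking the balls. For completeness we also prove that
\eqref{size} is sharp.

\begin{thm}\label{t3}
For every increasing unbounded function $f$ on $[0,\infty)$, some separated,
avoidable collection of balls has
$r_n^{d-2}\vert c_n\vert^{2} \leq f(\vert c_n\vert)$ for all $n$ and fails
to satisfy \eqref{sum}.
\end{thm}

We write $G(y)=\vert y\vert^{2-d}$, $t^+=\max\{t,0\}$, and $\vert D\vert$
for the volume of a set $D$. The assumption that $\Omega$ is open and
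connected is needed only for Proposition~\ref{p1}. It holds for any locally
finite collection of disjoint closed balls.

\section{Proof of Proposition~\ref{p1}}
\noindent Each $h_n$ is superharmonic, so its mean over $S(0,t)$ is at most
$h_n(0)$. This mean also tends to $0$ as $t\to\infty$. By \eqref{sum} and
dominated convergence, the mean of $\sum_n h_n$ over $S(0,t)$ tends to $0$.
Hence $\sum_n h_n(x_0)<1$ at some point $x_0$, which necessarily lies in
$\Omega$.

The probability of avoiding all the balls, as a function of the starting
point, is non-negative and harmonic in $\Omega$. At $x_0$ it is at least
$1-\sum_n h_n(x_0)>0$. By the minimum principle it is positive at $0$.

\section{Proof of Theorem~\ref{t1}}
\noindent Fix $N$ and put $u=h_1+\dots+h_N$. The theorem rests on the
following estimate, which is uniform in $N$.

\begin{lemma}\label{l1}
For all $x\in\R^d$ we have $u(x)\leq u(0)+C$, where $C=1+AM\epsilon^{-d}$
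and $A$ depends only on $d$.
\end{lemma}

To deduce the theorem, let $X_t$ be Brownian motion started at $0$ and let
$T$ be the time at which it first meets one of the first $N$ balls. The
function $u$ is continuous, is harmonic off these balls and vanishes at
infinity, while $\vert X_t\vert\to\infty$ almost surely. Optional stopping
and the lemma give
\[
u(0)=\mathbb{E}\big[u(X_T);\,T<\infty\big]\leq \big(u(0)+C\big)(1-p).
\]
Hence $p\,u(0)\leq C$. As $u(0)=\sum_{n\leq N}(r_n/\vert c_n\vert)^{d-2}$,
letting $N\to\infty$ yields \eqref{quant}.

\begin{proof}[Proof of Lemma~\ref{l1}]
We may assume that $x\neq0$. Consider
\[
k(y)=\frac{\big(G(y-x)-G(y)\big)^+}{\vert y\vert^2},
\qquad I=\int_{\R^d}k(y)\,dy.
\]
The integral is finite: $k$ vanishes near $0$, has an integrable singularity
at $x$, and is $O(\vert y\vert^{-d-1})$ at infinity because
$\vert\nabla G(y)\vert=O(\vert y\vert^{1-d})$. The integrand is homogeneous
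of degree $-d$ in the pair $(x,y)$, so a dilation and a rotation show that
$I$ does not depend on $x$.

The balls $D_n=B(c_n,\epsilon)$ are disjoint and do not contain $0$. For
$y\in D_n$ we have $\vert y\vert\leq2\vert c_n\vert$, and so
$r_n^{d-2}\leq 4M/\vert y\vert^2$ by \eqref{size}. If $x\notin D_n$, then
$G(y-x)-G(y)$ is harmonic and integrable in $D_n$, and the mean value
property gives
\begin{align*}
h_n(x)-h_n(0)&\leq r_n^{d-2}\big(G(c_n-x)-G(c_n)\big)\\
&=\frac{r_n^{d-2}}{\vert D_n\vert}\int_{D_n}\big(G(y-x)-G(y)\big)\,dy
\ \leq\ \frac{4M}{\vert D_n\vert}\int_{D_n}k(y)\,dy.
\end{align*}
At most one $D_n$ contains $x$, and for that index $h_n(x)-h_n(0)\leq1$.
Summing over $n\leq N$, we obtain
\[
u(x)-u(0)\leq 1+\frac{4MI}{\vert B(0,\epsilon)\vert}.\qedhere
\]
\end{proof}

\begin{remark}
The balls $D_n$ need not have a common radius. The proof works unchanged for
disjoint balls $D_n=B(c_n,\epsilon_n)$ with $\epsilon_n\leq\vert c_n\vert$,
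provided that $r_n^{d-2}\vert c_n\vert^2\epsilon_n^{-d}$ is bounded. In
place of \eqref{separation} and \eqref{size}, assume the condition of
Gardiner and Ghergu: for some $\eta>0$,
\[
\vert c_m-c_n\vert^d\geq\eta\, r_n^{d-2}\vert c_n\vert^2
\quad\text{whenever } m\neq n.
\]
Let $\epsilon_n$ be the smaller of $\vert c_n\vert$ and
$\frac12\inf_{m\neq n}\vert c_m-c_n\vert$. The $D_n$ are disjoint and, since
$r_n<\vert c_n\vert$, we have
$r_n^{d-2}\vert c_n\vert^2\epsilon_n^{-d}\leq\max\{1,2^d/\eta\}$. So
avoidability again implies \eqref{sum}, as in \cite[Theorem~6]{GG}.
\end{remark}

\section{Proof of Theorem~\ref{t2}}
\noindent Number the centres so that $\vert c_n\vert$ is non-decreasing. The
disjoint balls $B(c_m,\epsilon)$, $m\leq n$, lie in $B(0,2\vert c_n\vert)$.
If $\vert c_n\vert>R$, the balls $B(c_m,R)$, $m\leq n$, cover
$B(0,\vert c_n\vert-R)$. Comparing volumes, we find that
$\frac12\epsilon n^{1/d}\leq\vert c_n\vert\leq 2Rn^{1/d}$. For any positive
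decreasing function $\psi$, the function $r^{2-d}\psi(r)$ is also
decreasing, so the integral test shows that
\begin{equation}\label{compare}
\sum_{n=1}^\infty\frac{\psi(\vert c_n\vert)}{\vert c_n\vert^{d-2}}<\infty
\quad\Longleftrightarrow\quad \int^\infty r\psi(r)\,dr<\infty.
\end{equation}
If \eqref{int} holds, we take $\psi=\phi^{d-2}$ and apply
Proposition~\ref{p1}.

Conversely, let the balls be avoidable and take
\[
\psi(r)=\min\big\{\phi(r)^{d-2},\,r^{-2}\big\}.
\]
The smaller balls with centres $c_n$ and radii
$\psi(\vert c_n\vert)^{1/(d-2)}$ are still avoidable, and they satisfy
\eqref{size} with $M=1$. By Theorem~\ref{t1} and \eqref{compare}, the
integral $\int^\infty r\psi(r)\,dr$ converges. Since $\psi$ decreases,
\[
\tfrac38\, r^2\psi(r)\leq\int_{r/2}^r t\psi(t)\,dt\longrightarrow0
\quad\text{as } r\to\infty.
\]
For large $r$, therefore, $\psi(r)<r^{-2}$ and so $\psi(r)=\phi(r)^{d-2}$.
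This proves \eqref{int}.

\section{The examples: Proof of Theorem~\ref{t3}}
\noindent We use the clusters of lattice balls introduced in \cite{COC}, and
obtain their avoidability by enclosing each cluster in a single ball.

For $j\geq2$ choose $m_j$, with $m_{j+1}\geq2m_j$, so large that
\[
f(m_j/2)\geq4j^{2d},\qquad
k_j:=\frac{m_j}{j^2}\geq2\sqrt d,\qquad
\rho_j:=\Big(\frac{j^{2d}}{m_j^2}\Big)^{1/(d-2)}<\frac12.
\]
Take points $z_j$ with $\vert z_j\vert=m_j$. The balls
$\overline{B}(z_j,k_j)$ are disjoint and miss the origin. They are avoidable
by Proposition~\ref{p1}, since $\sum_j j^{-2(d-2)}$ converges. The $j$th
cluster consists of the balls of radius $\rho_j$ centred at the integer
points of $B(z_j,k_j/2)$. It lies inside $\overline{B}(z_j,k_j)$, so the
clusters together form a separated and avoidable collection.

A centre $c$ in the $j$th cluster satisfies
$m_j/2\leq\vert c\vert\leq2m_j$, whence
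\[
\rho_j^{d-2}\vert c\vert^2\leq4j^{2d}\leq f(\vert c\vert).
\]
The cluster has at least $a k_j^d$ members, where $a>0$ depends only on $d$.
Its contribution to the series in \eqref{sum} is thus at least
\[
a k_j^d\,\Big(\frac{\rho_j}{2m_j}\Big)^{d-2}=2^{2-d}a,
\]
and the series diverges.

\end{document}
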